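# Ledger conditions and local homogeneity

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct closed simply connected Riemannian manifolds that satisfy the first three odd Ledger conditions $L_3$, $L_5$, $L_7$ and that are neither locally homogeneous nor D'Atri spaces. They are bundles of products of three-spheres over products of four-spheres, assembled according to a finite graph. We compute their volume density as a determinant and read off from the graph the first Ledger condition that fails. The square gives an example of dimension $28$, and trees give homogeneous spaces that satisfy the same three conditions and are not D'Atri. A variant of dimension $14$ satisfies $L_3$ and $L_5$ and is not locally homogeneous.

# 1 Introduction

A Riemannian manifold $M$ is called a ***D'Atri space*** when its local geodesic symmetries preserve the volume. If $\theta(v)$ denotes the Jacobian of the exponential map at a small tangent vector $v$, this means that $\theta(v)=\theta(-v)$. The notion goes back to D'Atri and Nickerson [DN69]. It covers the naturally reductive spaces, the geodesic orbit spaces, the harmonic manifolds, and the groups of Heisenberg type [Ka83]; see [KPV96] for a survey. All the known examples are locally homogeneous, and a central problem of the subject asks whether this is always the case.

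The D'Atri property is usually studied through the Taylor expansion of $\theta$, which turns it into an infinite sequence of curvature identities $L_3,L_5,L_7,\dots$, the ***odd Ledger conditions***. Let $R_v=R(\cdot,v)v$ be the Jacobi operator and let primes denote covariant derivatives along the geodesic with initial velocity $v$. The first three conditions, each in the presence of the preceding ones, read
$$
\operatorname{tr}R_v'=0,\qquad \operatorname{tr}(R_vR_v')=0,\qquad 16\operatorname{tr}(R_v^2R_v')=3\operatorname{tr}(R_v'R_v'').
$$
Two questions arise. Do the first few conditions imply all the others? Do they imply local homogeneity?

In low dimensions very few are needed. In dimension three, $L_3$ forces a locally homogeneous D'Atri space [PT99]. For homogeneous four-manifolds, $L_3$ and $L_5$ imply the D'Atri property [PS95, AK08]. In higher dimensions $L_3$ alone is not enough: inhomogeneous metrics satisfying it were found by Jelonek [J98], by Pedersen and Tod [PT99], and, among isoparametric focal submanifolds, by Tang and Yan [TY15]. These are the closest earlier results. To the best of our knowledge, every Riemannian manifold previously known to satisfy both $L_3$ and $L_5$ is a locally homogeneous D'Atri space.

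We will show that **$L_3$ and $L_5$ imply neither local homogeneity nor the D'Atri property, and that this remains so when $L_7$ is added**. Our inhomogeneous examples with these three properties violate $L_9$, so the homogeneity problem for D'Atri spaces themselves is not settled here.

The construction rests on reading the Ledger conditions as conservation laws. They say that the even Taylor coefficients of $\log\theta$ Poisson commute with the energy. We use the configuration space of a lattice gauge theory [Wi74] as the fiber of a connection metric [Vi70]. The geodesic flow then has many quantities that are obviously conserved, and the low order coefficients turn out to depend only on those. The spectrum of the Ricci tensor, on the other hand, detects the holonomy around the cycles of the graph. The description of the geodesics is the classical one for a particle in a Yang–Mills field [Mo02]. As in Kaplan's examples, the quaternionic structure makes the direction of the horizontal velocity irrelevant.

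Section 2 fixes the notation and collects the facts about the volume density and the Hopf bundles that we need. Section 3 contains the determinant formula. Section 4 introduces the spaces associated to graphs and computes their Ricci tensor. The main results are Theorem 5.1, Corollary 5.2, and Theorem 5.3. The computation for a single Hopf bundle is deferred to the appendix in Section 6.

# 2 Preliminaries and notation

All our manifolds and metrics are real analytic. The symbol $O(m)$ stands for a power series in a tangent vector whose terms have degree at least $m$.

## 2.1 Ledger conditions and first integrals

For small $v\in T_qM$ put $\theta(v)=|\det d(\exp_q)_v|$ and write
$$
\log\theta(v)=\sum_{m\ge2}\ell_m(v),
$$
with $\ell_m$ homogeneous of degree $m$. Recall that $\ell_2(v)=-\frac16\operatorname{Ric}(v,v)$.

**Definition 2.1** *For odd $m$, the manifold satisfies the **Ledger condition** $L_m$ when $\ell_m=0$ on $TM$.*

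This is the usual condition on the mean curvature of small geodesic spheres [KPV96], since that mean curvature equals $(\dim M-1)/t+\partial_t\log\theta(tv)$ for unit $v$. By analyticity, $M$ is a D'Atri space if and only if all the odd conditions hold.

Let $\phi_t$ be the geodesic flow and $D$ the derivative along it. The following fact is well known.

**Lemma 2.2** *The conditions $L_3,L_5,\dots,L_{2j+1}$ hold if and only if $\ell_2,\ell_4,\dots,\ell_{2j}$ are first integrals of the geodesic flow.*

**Proof.** The Wronskian of two Jacobi fields is constant. Hence the differentials of the exponential maps at the two ends of a geodesic segment are adjoint to each other, and $\theta(tv)=\theta(-t\phi_tv)$. Comparing powers of $t$ gives
$$
\ell_m=\sum_{i=0}^{m-2}\frac{(-1)^{m-i}}{i!}D^i\ell_{m-i}.
$$
If $\ell_3,\dots,\ell_{2j-1}$ vanish and $\ell_2,\dots,\ell_{2j-2}$ are first integrals, the case $m=2j+1$ reduces to $2\ell_{2j+1}=D\ell_{2j}$. The claim follows by induction. ∎

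## 2.2 Hopf bundles

Let $\mathbb F$ be $\mathbb C$ or $\mathbb H$ and let $S\subset\mathbb F^2$ be the unit sphere. The unit scalars act on $S$ from the right, and their Lie algebra is $\operatorname{Im}\mathbb F$ with its Euclidean inner product. The standard connection form is $\omega_p(w)=p^*w$, where $p^*$ is the conjugate transpose. We denote by $w^h$ the horizontal part of $w$, so that $|w|^2=|w^h|^2+|\omega(w)|^2$.

For a horizontal vector $X$ at $p$ and $k\in\operatorname{Im}\mathbb F$ define
$$
E(X,k)=\exp^S_p(X+pk)\,e^{-k}.
$$
Split the differential of $E$ at a small pair $(X,k)$ as
$$
(\delta E)^h=a\,\delta X+b\,\delta k,\qquad \omega(\delta E)=c\,\delta X+d\,\delta k. \tag{2.1}
$$
At the origin $a$ is the identity, so we can put
$$
A=|\det a|,\qquad G=d-ca^{-1}b\in\operatorname{End}(\operatorname{Im}\mathbb F).
$$
In the next lemma, proved in Section 6, $k\otimes k$ is the operator $\xi\mapsto\langle k,\xi\rangle k$.

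**Lemma 2.3** *Let $x=|X|^2$ and $m=\dim_{\mathbb R}\mathbb F$.*

**(i)** *$A$ and $G$ are power series in $x$ and $k$, the same at every $p$. The series $G$ is divisible by $x$ and commutes with $e^{t\operatorname{ad}k}$.*

**(ii)** $\log A=-\frac{2(m-1)}3\,x-\frac m6|k|^2+O(3)$.

**(iii)** *$G=\alpha\,\mathrm{Id}+N$, where*
$$
\alpha=\frac x3-\frac{x|k|^2}{15}+\frac{2x^2}{15},\qquad N=\frac4{45}\,x\;k\otimes k+O(5).
$$

# 3 The volume density of a connection metric

Let $P=\prod_iS_i$ be a finite product of Hopf bundles, with structure group $K=\prod_iK_i$, Lie algebra $\mathfrak k=\bigoplus_i\operatorname{Im}\mathbb F_i$, and product connection $\omega$. Suppose that $K$ acts isometrically from the left on a complete Riemannian manifold $F$, and let $\rho_g:\mathfrak k\to T_gF$ be the infinitesimal action.

On the associated bundle $M=P\times_KF$, in which $[pu,g]=[p,ug]$ for $u\in K$, the ***connection metric*** assigns to the class of $(w,U)\in T_pP\times T_gF$ the squared length
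$$
|w^h|^2+|U+\rho_g\omega(w)|^2 .
$$
Once the representative $(p,g)$ is chosen, every tangent vector of $M$ at $[p,g]$ is uniquely written as $v=(X,U)$ with $X$ horizontal. We call $k=\rho_g^*U\in\mathfrak k$ the ***charge*** of $v$. We write $E(X,k)=(E(X_i,k_i))_i$, and $A_i$, $G_i$ for the values of $A$, $G$ at $(X_i,k_i)$.

**Proposition 3.1** *The geodesic with initial velocity $(X,U)$ is $[p(t),g(t)]$, where*
$$
p(t)=E(tX,tk),\qquad g(t)=\exp^F_g(tU).
$$
*The curve $p(t)$ is horizontal and $|\dot p_i(t)|=|X_i|$.*

**Proof.** Let $\gamma(t)$ be the geodesic of $P$ with initial velocity $X+pk$. Since $K$ acts isometrically, $\omega(\dot\gamma)=k$ and $\rho_{g(t)}^*\dot g(t)=k$ for all $t$. It follows that $p(t)=\gamma(t)e^{-tk}$ is horizontal, that $\dot p(0)=X$, and that $|\dot p_i|=|X_i|$.

A variation of $[p(t),g(t)]$ with fixed endpoints lifts to a variation $(\tilde p,\tilde g)$ with fixed endpoints. As $\omega(\dot p)=0$, the first variation of its energy equals that of
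$$
\int\tfrac12|\tilde g'|^2\,dt+\int\Big(\tfrac12|(\tilde p')^h|^2+\langle k,\omega(\tilde p')\rangle\Big)dt .
$$
The first integral is stationary because $g(t)$ is a geodesic. For the second one put $\tilde\gamma=\tilde p\,e^{tk}$. Then
$$
\tfrac12|\tilde\gamma'|^2=\tfrac12|(\tilde p')^h|^2+\langle k,\omega(\tilde p')\rangle+\tfrac12|\omega(\tilde p')|^2+\tfrac12|k|^2 .
$$
The last two terms have zero first variation and $\gamma$ is a geodesic, so the second integral is stationary too. ∎

**Proposition 3.2** *Let $\Phi=d(\exp^F_g)_U$, $G=\bigoplus_iG_i$, and $Q=\rho_g^*\,\Phi^{-1}\rho_{g(1)}\in\operatorname{End}\mathfrak k$. For small $v=(X,U)$,*
$$
\theta(v)=\Big(\prod_iA_i\Big)\,\theta_F(U)\,\det(\mathrm{Id}+GQ). \tag{3.1}
$$

**Proof.** By Proposition 3.1, $\exp(X,U)=[E(X,\rho_g^*U),\exp_g^FU]$. Let $a,b,c,d$ denote the direct sums of the blocks in (2.1). With respect to the orthogonal splittings into horizontal and fiber directions, the differential of this map is
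$$
\begin{pmatrix}a&b\rho_g^*\\ \rho_{g(1)}c&\Phi+\rho_{g(1)}d\,\rho_g^*\end{pmatrix}.
$$
Taking the Schur complement of $a$ gives $\theta=|\det a|\,|\det(\Phi+\rho_{g(1)}G\rho_g^*)|$. Now factor out $\Phi$ and use the identity $\det(\mathrm{Id}+BC)=\det(\mathrm{Id}+CB)$. ∎

# 4 Spaces associated to graphs

Let $\Gamma$ be a finite connected graph with at least one edge and without loops or multiple edges. We denote its vertex set by $\mathcal V$, its edge set by $\mathcal E$, adjacency by $i\sim j$, and the degree of $i$ by $d_i$. The group $\mathrm{Sp}(1)\subset\mathbb H$ carries the unit round metric.

**Definition 4.1** *Let $F\cong\mathrm{Sp}(1)^{\mathcal E}$ be the space of families $(g_{ij})_{i\sim j}$ in $\mathrm{Sp}(1)$ with $g_{ji}=g_{ij}^{-1}$, endowed with the product metric. Let $K=\mathrm{Sp}(1)^{\mathcal V}$ act by $(ug)_{ij}=u_ig_{ij}u_j^{-1}$. The **graph space** of $\Gamma$ is*
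$$
M_\Gamma=(S^7)^{\mathcal V}\times_KF,
$$
*with the connection metric.*

This is a bundle with fiber $(S^3)^{\mathcal E}$ over $(S^4)^{\mathcal V}$. It is therefore closed and simply connected, and its dimension is $4|\mathcal V|+3|\mathcal E|$.

## 4.1 The geodesic flow and the operator $Q$

To a tangent vector $(X,U)$ at $(p,g)$ we attach
$$
x_i=|X_i|^2,\qquad \mu_{ij}=U_{ij}g_{ij}^{-1}\in\operatorname{Im}\mathbb H,\qquad R_{ij}=\operatorname{Ad}g_{ij}\in\mathrm{SO}(3).
$$
We use both orientations of each edge, so that $R_{ji}=R_{ij}^{-1}$ and $R_{ij}\mu_{ji}=-\mu_{ij}$. The geodesics of $F$ are $g_{ij}(t)=e^{t\mu_{ij}}g_{ij}$, for either orientation. By Proposition 3.1 the geodesic flow of $M_\Gamma$ acts on these variables by
$$
x_i(t)=x_i,\qquad\mu_{ij}(t)=\mu_{ij},\qquad R_{ij}(t)=e^{t\operatorname{ad}\mu_{ij}}R_{ij}. \tag{4.1}
$$

In the same right trivialization, $\rho_g\xi$ has components $\xi_i-R_{ij}\xi_j$. Hence the charge is
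$$
k_i=\sum_{j\sim i}\mu_{ij}. \tag{4.2}
$$

**Lemma 4.2** *Let $\psi(z)=z/(e^z-1)$. The nonzero blocks of $Q$ are*
$$
Q_{ii}=\sum_{j\sim i}\psi(\operatorname{ad}\mu_{ij}),\qquad Q_{ij}=-\psi(-\operatorname{ad}\mu_{ij})R_{ij}\quad(i\sim j).
$$
*In particular, for $i\sim j$,*
$$
Q_{ij}Q_{ji}=\psi(-\operatorname{ad}\mu_{ij})\,\psi(\operatorname{ad}\mu_{ij}). \tag{4.3}
$$

**Proof.** The right trivialized differential of the exponential map of $\mathrm{Sp}(1)$ at $\mu$ is $\psi(\operatorname{ad}\mu)^{-1}$. The components of $\rho_{g(1)}\xi$ are $\xi_i-e^{\operatorname{ad}\mu_{ij}}R_{ij}\xi_j$. Since $\psi(z)e^z=\psi(-z)$, those of $\Phi^{-1}\rho_{g(1)}\xi$ are
$$
\psi(\operatorname{ad}\mu_{ij})\xi_i-\psi(-\operatorname{ad}\mu_{ij})R_{ij}\xi_j .
$$
Summing over $j\sim i$, as in (4.2), gives $Q$. Formula (4.3) follows from $R_{ij}\mu_{ji}=-\mu_{ij}$. ∎

## 4.2 Ricci curvature and homogeneity

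**Proposition 4.3** *If $\Gamma$ is a tree then $M_\Gamma$ is homogeneous. If $\Gamma$ contains a cycle then the Ricci eigenvalues of $M_\Gamma$ are not constant on any nonempty open set, so no such set is locally homogeneous.*

**Proof.** If $\Gamma$ is a tree then $K$ is transitive on $F$, and every point has the form $[p,\mathbf 1]$. The group $\mathrm{Sp}(2)^{\mathcal V}$ acts transitively on $(S^7)^{\mathcal V}$ by automorphisms of the connection. It therefore acts transitively and isometrically on $M_\Gamma$.

For any $\Gamma$ we have $\log\theta_F(U)=-\frac13|U|^2+O(4)$ and $\operatorname{tr}(GQ)=\sum_id_ix_i+O(3)$. The quadratic part of (3.1), together with Lemma 2.3, gives
$$
\operatorname{Ric}(v,v)=\sum_i(12-6d_i)|X_i|^2+2|U|^2+4|\rho_g^*U|^2. \tag{4.4}
$$
The horizontal eigenvalues are constant. On $T_gF$ the eigenvalue $2$ has multiplicity
$$
\dim\ker\rho_g^*=3|\mathcal E|-3|\mathcal V|+\dim\ker\rho_g ,
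$$
and $\ker\rho_g$ consists of the solutions of $\xi_i=R_{ij}\xi_j$.

At $g=\mathbf 1$ this kernel has dimension three. Now put a non-real unit quaternion on one edge of a cycle and $1$ on all the other edges. The other edges still connect $\Gamma$, so all the $\xi_i$ are equal, and the chosen edge forces them onto a rotation axis. The kernel then has dimension one. Thus the characteristic polynomial of the Ricci operator is not constant. Its coefficients are analytic and $M_\Gamma$ is connected, so it is not constant on any nonempty open set. ∎

# 5 Ledger conditions on graph spaces

## 5.1 The first condition that fails

Recall that $\Gamma$ is a ***star*** when some vertex belongs to all of its edges.

**Theorem 5.1** *Every graph space $M_\Gamma$ satisfies $L_3$ and $L_5$. Moreover:*

**(i)** *If $\Gamma$ contains a triangle, then $L_7$ fails.*

**(ii)** *If $\Gamma$ contains no triangle and is not a star, then $L_7$ holds and $L_9$ fails.*

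**(iii)** *If $\Gamma$ is a star, then $M_\Gamma$ is a D'Atri space.*

**Proof.** Call a power series *free* when it can be written in terms of the $x_i$ and the $\mu_{ij}$ (with both orientations allowed), without using the $R_{ij}$. By (4.1), the homogeneous parts of a free series are constant along geodesics. We write $\equiv$ for equality modulo free series.

The series $\log A_i$ and $\log\theta_F$ are free, and so are the entries of $G_i$ and $Q_{ii}$. Expanding the logarithm of (3.1) we obtain
$$
\log\theta\equiv\sum_{r\ge1}\frac{(-1)^{r-1}}r\sum_{i_1,\dots,i_r}T(i_1,\dots,i_r), \tag{5.1}
$$
where
$$
T(i_1,\dots,i_r)=\operatorname{tr}\big(G_{i_1}Q_{i_1i_2}G_{i_2}\cdots G_{i_r}Q_{i_ri_1}\big).
$$
Only sequences whose cyclically consecutive terms are equal or adjacent contribute, and constant sequences contribute free series. Each $T(i_1,\dots,i_r)$ is divisible by $x_{i_1}\cdots x_{i_r}$ and is therefore $O(2r)$. We examine the nonconstant sequences of lengths two and three.

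*Length two.* Let $i\sim j$ and write $G_i=\alpha_i\mathrm{Id}+N_i$ as in Lemma 2.3. Then
$$
T(i,j)=\alpha_j\operatorname{tr}(G_iQ_{ij}Q_{ji})+\alpha_i\operatorname{tr}(N_jQ_{ji}Q_{ij})+\operatorname{tr}(N_iQ_{ij}N_jQ_{ji}).
$$
The first two terms are free by (4.3). Since $Q_{ij}=-R_{ij}+O(1)$, Lemma 2.3 (iii) yields
$$
T(i,j)\equiv\Big(\frac4{45}\Big)^2x_ix_j\,\langle k_i,R_{ij}k_j\rangle^2+O(9). \tag{5.2}
$$
The displayed term has degree eight.

*Length three.* The part of degree six of $T(i,j,l)$ is obtained by replacing each $G_i$ by $x_i/3$, each $Q_{ii}$ by $d_i$, and each off-diagonal $Q_{ij}$ by $-R_{ij}$. If two of the indices coincide, the result is free because $R_{ij}R_{ji}=\mathrm{Id}$. Otherwise the indices form a triangle and the result is $-\frac1{27}x_ix_jx_l\operatorname{tr}(R_{ij}R_{jl}R_{li})$. Each triangle arises from six sequences.

Substituting in (5.1), we conclude that $\ell_2\equiv\ell_4\equiv0$ and that
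$$
\ell_6\equiv-\frac2{27}\sum_{\text{triangles}}x_ix_jx_l\operatorname{tr}(R_{ij}R_{jl}R_{li}), \tag{5.3}
$$
$$
\ell_8\equiv-\Big(\frac4{45}\Big)^2\sum_{\text{edges}}x_ix_j\,\langle k_i,R_{ij}k_j\rangle^2+W, \tag{5.4}
$$
where every term of $W$ has degree at least three in the variables $x_i$. Lemma 2.2 now gives $L_3$ and $L_5$, and also $L_7$ when there are no triangles.

To detect failures, note that the $x_i$ are first integrals whose nonnegative values can be prescribed independently of each other and of $(g,U)$. Hence a polynomial in the $x_i$, with coefficients depending on $(g,U)$, is a first integral only if each coefficient is.

**(i)** For a triangle, $\operatorname{tr}(R_{ij}R_{jl}R_{li})$ is a nonconstant function on $F$, so it varies along some geodesic. By (5.3), $D\ell_6\ne0$, and $L_7$ fails by Lemma 2.2.

**(ii)** Since $\Gamma$ is connected and is not a star, it has an edge $\{i,j\}$ with $d_i,d_j\ge2$. By (4.1),
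$$
D\langle k_i,R_{ij}k_j\rangle^2=2\,\langle k_i,R_{ij}k_j\rangle\,\big\langle k_i,[\mu_{ij},R_{ij}k_j]\big\rangle .
$$
Using one further edge at $i$ and one at $j$ in (4.2), we can prescribe $\mu_{ij}$, $k_i$, and $R_{ij}k_j$ arbitrarily. In terms of the quaternion units, take $\mu_{ij}=\mathbf k$, $k_i=\mathbf i+\mathbf j$, and $R_{ij}k_j=\mathbf i$. The derivative then equals $4$. By (5.4), the coefficient of $x_ix_j$ in $D\ell_8$ is not zero, so $L_9$ fails.

**(iii)** Let $0$ be a vertex that belongs to every edge. For $j\ne0$ we have $k_j=\mu_{j0}$, so $B_j=e^{t\operatorname{ad}\mu_{j0}}$ commutes with $G_j$ and $Q_{jj}$. The flow (4.1) replaces $Q_{j0}$ by $B_jQ_{j0}$ and $Q_{0j}$ by $Q_{0j}B_j^{-1}$. It therefore conjugates $GQ$ by the block diagonal operator with blocks $B_0=\mathrm{Id}$ and $B_j$. By (3.1), $\theta$ is invariant under the geodesic flow. All the $\ell_m$ are then first integrals, and Lemma 2.2 gives every odd Ledger condition. ∎

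**Corollary 5.2**

**(i)** *In every dimension $n\ge28$ there is a closed Riemannian manifold that satisfies $L_3$, $L_5$, and $L_7$, is nowhere locally homogeneous, and is not a D'Atri space.*

**(ii)** *In every dimension $n\ge25$ there is a closed homogeneous Riemannian manifold that satisfies $L_3$, $L_5$, and $L_7$ and is not a D'Atri space.*

*The examples can be taken simply connected, except possibly for $n=29$ in (i) and $n=26$ in (ii).*

**Proof.** Apply Theorem 5.1 (ii) and Proposition 4.3 to the cycle with four vertices and to the path with four vertices. Their graph spaces have dimensions $28$ and $25$. For larger $n$ take the product with a round sphere or a circle. The functions $\ell_m$ add under Riemannian products and the odd ones vanish on the new factor, so the same Ledger conditions hold. The new Ricci eigenvalues are constant, so the conclusions about homogeneity persist as well. ∎

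## 5.2 A smaller example for the first two conditions

If only $L_3$ and $L_5$ are required, complex Hopf bundles allow us to dispense with the cycle.

**Theorem 5.3** *There is a closed simply connected Riemannian manifold of dimension $14$ that satisfies $L_3$ and $L_5$ and is nowhere locally homogeneous. Closed examples exist in every dimension $n\ge14$.*

**Proof.** Let $\Gamma$ be the path with middle vertex $0$ and ends $1$, $2$, and let $F=\mathrm{Sp}(1)^2$ be as in Definition 4.1. Restrict the action to $K=\mathrm{Sp}(1)\times\mathrm U(1)\times\mathrm U(1)$ and put
$$
M=(S^7\times S^3\times S^3)\times_KF .
$$
This is a bundle over $S^4\times S^2\times S^2$ with fiber $S^3\times S^3$.

Let $\pi$ be the orthogonal projection of $\operatorname{Im}\mathbb H$ onto $\mathbb R\mathbf i$. The charges are $k_0=\mu_{01}+\mu_{02}$ and $k_j=\pi\mu_{j0}$ for $j=1,2$. The flow is still given by (4.1). The operator of Proposition 3.2 is the compression to $\mathfrak k$ of the one in Lemma 4.2. Hence (3.1) and (5.1) hold with the uncompressed $Q$, provided that $G_j$ is replaced by $G_j\pi$ for $j=1,2$.

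In degrees below six, the only nonconstant sequences in (5.1) are $(0,j)$ and $(j,0)$. Since $N_0=O(4)$ and $G_j=O(2)$,
$$
T(0,j)=\alpha_0\operatorname{tr}(G_j\pi\,Q_{j0}Q_{0j})+O(6),
$$
and the first term is free by (4.3). Thus $\ell_2$ and $\ell_4$ are first integrals, which gives $L_3$ and $L_5$.

As in (4.4), the Ricci operator preserves the horizontal and fiber directions, and its horizontal eigenvalues are constant. On the fiber, Lemma 2.3 (ii) gives
$$
\operatorname{Ric}(U,U)=2|U|^2+4|k_0|^2+2|k_1|^2+2|k_2|^2 .
$$
The eigenspace for the eigenvalue $2$ in $T_gF$ is defined by $\mu_{02}=-\mu_{01}$ and $\mu_{01}\perp R_{01}\mathbf i,\ R_{02}\mathbf i$. It has dimension two when $R_{01}\mathbf i$ and $R_{02}\mathbf i$ are parallel, and dimension one otherwise. By analyticity, the Ricci eigenvalues are not constant on any nonempty open set. Products with flat tori give the higher dimensions. ∎

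# 6 Appendix: proof of Lemma 2.3

The unitary group of $\mathbb F^2$ acts transitively on $S$ and preserves the connection. We may therefore take $p=(1,0)$ and identify the horizontal vector $(0,X)$ with $X\in\mathbb F$. Put $s=|k|$ and $r^2=x+s^2$. Then $E=(E_1,E_2)$, where
$$
E_1=\Big(\cos r+\frac{\sin r}r\,k\Big)e^{-k},\qquad E_2=\frac{\sin r}r\,X\,e^{-k}. \tag{6.1}
$$

The automorphisms $\operatorname{diag}(1,u)$, with $|u|=1$, send $(X,k)$ to $(uX,k)$. So $A$ and $G$ depend on $X$ only through $x$. Conjugation of both coordinates by $u$ shows that $G(x,\operatorname{Ad}_uk)=\operatorname{Ad}_u\,G(x,k)\operatorname{Ad}_u^{-1}$, and $u=e^{tk}$ gives the commutation property. Since $E(0,k)=p$, the blocks $b$ and $d$ vanish at $X=0$, so $G$ is divisible by $x$. This proves **(i)**.

By (6.1), $A(0,k)=(\sin s/s)^m$. On the other hand, $A(X,0)$ is the volume density of the base, a sphere of dimension $m$ and radius $\frac12$. It equals $\big(\sin(2|X|)/(2|X|)\big)^{m-1}$. These two formulas determine the terms of $\log A$ of degree at most two and prove **(ii)**.

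For **(iii)**, let $y=|E_2|^2=x\sin^2r/r^2$. Near the origin we may regard $E_1$ as an analytic function of $(y,k)$. By definition, $\xi=G\,\delta k$ is the value of $\omega(\delta E)$ when $\delta X$ is chosen so that $(\delta E)^h=0$. For that variation $\delta E=E\xi$, so $\delta y=0$ and $\delta E_1=E_1\xi$. Therefore
$$
G=E_1^{-1}\,\frac{\partial E_1}{\partial k}\Big|_{y}. \tag{6.2}
$$
Expanding (6.1) to first order in $x$ gives
$$
E_1=1-\frac{x\sin^2s}{2s^2}+\frac{x\,(s-\sin s\cos s)}{2s^3}\,k\pmod{x^2}.
$$
In terms of $y$ this is $E_1=1-\frac y2+y\,\varphi(s)\,k$ modulo $y^2$, where
$$
\varphi(s)=\frac{s-\sin s\cos s}{2s\sin^2s}=\frac13+\frac{2s^2}{45}+\cdots .
$$
By (6.2), the part of $G$ that is linear in $x$ is
$$
\frac{x\sin^2s}{s^2}\,\frac{\partial(\varphi k)}{\partial k}=x\Big(\frac13-\frac{s^2}{15}\Big)\mathrm{Id}+\frac4{45}\,x\;k\otimes k+O(6).
$$
The only other term of degree at most four is the term in $x^2$ at $k=0$. There $\partial y/\partial k=0$, so (6.1) and (6.2) give
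$$
G(x,0)=\Big(\frac{\tan\sqrt x}{\sqrt x}-1\Big)\mathrm{Id}=\Big(\frac x3+\frac{2x^2}{15}+\cdots\Big)\mathrm{Id}.
$$
This proves **(iii)**. ∎
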